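\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}^{f}_{\psi}(\Omega)}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator*{\essliminf}{ess\,lim\,inf}
\DeclareMathOperator*{\esslimsup}{ess\,lim\,sup}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Short proofs for an obstacle problem]{Short proofs of boundary
continuity and higher integrability for an obstacle problem with generalized
Orlicz growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

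\begin{abstract}
We give short proofs of Karppinen's theorems on boundary continuity and global
higher integrability for the obstacle problem with generalized Orlicz growth.
Beyond basic Sobolev calculus they use only the maximal theorem, the
$L^1$-Poincar\'e inequality and a Whitney covering. The continuity theorem
needs a compatibility condition on the obstacle, which we show to be necessary
and sufficient.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$ be a bounded domain and let $\phi$ have generalized
Orlicz growth; the model cases are $t^p$, $t^{p(x)}$ and $t^p+a(x)t^q$. For an
obstacle $\psi$ and boundary data $f\in W^{1,\phi}(\Omega)$, we consider
minimizers of $\int_\Omega\phi(x,|\nabla u|)\,dx$ in the class
\[
\K:=\{u\in W^{1,\phi}(\Omega): u\ge\psi\text{ a.e.},\
u-f\in W^{1,\phi}_0(\Omega)\}.
\]
We give new proofs of both main results of Karppinen \cite{Kar}. The conditions
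appearing in them are recalled in Section~\ref{sec:prop}. The first result
corresponds to \cite[Theorem~1.1]{Kar}.

\begin{thm}\label{thm:cont}
Let $\phi\in\Phi_c(\R^n)$ satisfy (A0), (A1), (A1-$n$), (aInc) and (aDec). Let
$\psi:\Omega\to[-\infty,\infty)$ be continuous and
$f\in C(\overline\Omega)\cap W^{1,\phi}(\Omega)$. Every minimizer in $\K$ has a
representative $u\in C(\Omega)$. If the capacity fatness condition
\eqref{eq:fat} holds at $x_0\in\partial\Omega$, then
\[
\liminf_{x\to x_0}u(x)=f(x_0),\qquad
\limsup_{x\to x_0}u(x)=\max\Big\{f(x_0),\limsup_{x\to x_0}\psi(x)\Big\}.
\]
Thus $\lim_{x\to x_0}u(x)=f(x_0)$ if and only if
$\limsup_{x\to x_0}\psi(x)\le f(x_0)$. This is automatically the case if $\psi$
has a limit at $x_0$, in particular if $\psi\in C(\overline\Omega)$.
\end{thm}

In \cite{Kar} the conclusion $u(x)\to f(x_0)$ is stated for all
$\psi\in C(\Omega)$ with $\K\ne\emptyset$. In that generality it fails, even for
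$\phi(x,t)=t^2$ in a ball (Remark~\ref{rem:spikes}). The proof there replaces
$f$ by $\max\{f,\psi\}$, which tends to $f(x_0)$ only under the condition above.
Theorem~\ref{thm:cont} gives the conclusion in every case in which it is true,
and does not require strict convexity. For $p$-growth, boundary regularity of
the obstacle problem is treated in \cite{BB}.

The proof in \cite{Kar} uses supremum estimates, the weak Harnack inequality and
a comparison principle to reduce the problem to the boundary regularity theorem
of Harjulehto and H\"ast\"o \cite{HH}. The later Wiener criterion \cite{BK} also
relies on \cite{HH}, and on Wolff potentials. We use none of these results, and
the case without an obstacle is included as $\psi\equiv-\infty$. If a truncation
of $u$ has a positive upper limit at $x_0$, we show that it is close to this
constant near $x_0$, both in mean and in energy. It then provides a test function
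whose energy is too small for a fat complement. The level set arguments are
variants of De Giorgi's \cite{DG}, and testing the capacity with a truncated
solution goes back to Gariepy and Ziemer \cite{GZ}. Weighted Caccioppoli
inequalities obtained from convexity also appear in \cite{HH}; here a weight with
two values is enough.

The second result is \cite[Theorem~1.2]{Kar}.

\begin{thm}[Global higher integrability]\label{thm:int}
Let $\phi\in\Phi_w(\R^n)$ satisfy (A0), (A1), (aInc) and (aDec), and let the
measure density condition \eqref{eq:dens} hold on $\partial\Omega$. Let
$f,\psi\in W^{1,\phi}(\Omega)$ with
$\phi(\cdot,|\nabla f|),\phi(\cdot,|\nabla\psi|)\in L^{1+\delta}(\Omega)$ for
some $\delta>0$, and let $u$ be a minimizer in $\K$. There are $\varepsilon>0$
and $C=C(n,\phi,c_*)$ such that
\begin{equation}\label{eq:main}
\begin{split}
\int_\Omega\phi(x,|\nabla u|)^{1+\varepsilon}\,dx
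&\le C\bigg[\Big(\int_\Omega\phi(x,|\nabla u|)\,dx\Big)^{1+\varepsilon}
+\int_\Omega\phi(x,|\nabla\psi|)^{1+\varepsilon}\,dx\\
&\qquad\quad+\int_\Omega\phi(x,|\nabla f|)^{1+\varepsilon}\,dx+1\bigg].
\end{split}
\end{equation}
Moreover, there is $\varepsilon_0=\varepsilon_0(n,\phi,c_*)>0$ such that
\eqref{eq:main} holds for all $0<\varepsilon\le\min\{\delta,\varepsilon_0\}$ with
$CN^\varepsilon$ in place of $C$, where $N$ is given by \eqref{eq:N}.
\end{thm}

The proof in \cite{Kar} extends the local one in \cite{HHK}. It combines two
Caccioppoli inequalities, each obtained by hole filling and iteration, with a
generalized Orlicz Sobolev--Poincar\'e inequality and Gehring's lemma. We replace
all of this by one comparison with a Lipschitz truncation and an integration over
its level. Lipschitz truncation comes from Acerbi and Fusco \cite{AF} and was
applied to higher integrability by Lewis \cite{Lew}. The closest argument is
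Schiffer's \cite{Sch} for minimizers with $p$-growth; see \cite{SS} for Orlicz
systems and \cite{BBK} for double phase systems. As in \cite{BBK} we truncate at
a level of the energy density, and we preserve zero boundary values as in
\cite{DKS}. What is added here is that (A1) suffices to control this truncation,
and that taking a maximum with $\psi$ makes it admissible.

\section{Properties of generalized $\Phi$-functions}\label{sec:prop}

Balls are open and $g_S=\fint_S g\,dx$ is the mean of $g$ over $S$. A function
$\phi:\R^n\times[0,\infty)\to[0,\infty]$ belongs to $\Phi_w(\R^n)$ if it is
measurable in $x$, increasing and left-continuous in $t$,
$\phi(x,0)=\phi(x,0+)=0$, $\phi(x,t)\to\infty$ as $t\to\infty$, and $\phi(x,t)/t$
is almost increasing. It belongs to $\Phi_c(\R^n)$ if it is also convex in $t$.
Put $\phi^+_B(t):=\sup_{x\in B}\phi(x,t)$ and
$\phi^-_B(t):=\inf_{x\in B}\phi(x,t)$, and let
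$(\phi_B^-)^{-1}(\tau):=\inf\{t\ge0:\phi_B^-(t)\ge\tau\}$. In the following
conditions $\beta\in(0,1)$, $L\ge1$ and $1<p\le q<\infty$ are fixed, while the
point $x$ and the ball $B$ are arbitrary.
\begin{itemize}
\item[(A0)] $\phi(x,\beta)\le1\le\phi(x,1/\beta)$.
\item[(A1)] $\phi_B^+(\beta t)\le\phi_B^-(t)$ for
$1\le t\le(\phi_B^-)^{-1}(1/|B|)$.
\item[(A1-$n$)] $\phi_B^+(\beta t)\le\phi_B^-(t)$ for $1\le t\le1/\diam B$.
\item[(aInc)] $a^p\phi(x,t)\le L\phi(x,at)$ for $a\ge1$ and $t\ge0$.
\item[(aDec)] $\phi(x,at)\le La^q\phi(x,t)$ for $a\ge1$ and $t\ge0$.
\end{itemize}

\emph{We assume (A0), (A1), (aInc) and (aDec) throughout.} The constants $c$, $C$
and those implicit in $\lesssim$ and $\approx$ depend only on $n,\beta,L,p,q$,
and in Section~\ref{sec:int} also on $c_*$. We freely use that
$\phi(x,1)\approx1$ and $\phi(x,s+t)\lesssim\phi(x,s)+\phi(x,t)$. By (aInc),
\begin{equation}\label{eq:ratio}
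\frac st\le1+\Big(L\,\frac{\phi(x,s)}{\phi(x,t)}\Big)^{1/p}
\qquad\text{for } s\ge0,\ t>0.
\end{equation}
If (A1-$n$) holds, then taking $t=\delta/(8r)$ in it gives
\begin{equation}\label{eq:freeze}
\phi(x,\delta/r)\approx\phi(x_0,\delta/r)
\qquad\text{for } x\in B(x_0,4r),\ 8r\le\delta\le1.
\end{equation}

The space $L^\phi$ consists of the measurable $g$ with
$\int\phi(x,|g|)\,dx<\infty$. By (aInc) and (aDec), norm convergence $g_j\to g$
is equivalent to $\int\phi(x,|g_j-g|)\,dx\to0$. The space $W^{1,\phi}$ consists
of the $v$ with $v,|\nabla v|\in L^\phi$, and $W^{1,\phi}_0$ is the closure of
$C_0^\infty$ in it. On bounded sets $L^\infty\subset L^\phi\subset L^p$. We
extend functions in $W_0^{1,\phi}(\Omega)$ by zero; they then lie in
$W^{1,\phi}(\R^n)\cap W^{1,1}(\R^n)$.

The capacity $C_\phi(E,B)$ is the infimum of $\int_B\phi(x,|\nabla v|)\,dx$ over
all $v\in W_0^{1,\phi}(B)$ with $v\ge1$ in a neighbourhood of $E$. Write
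$B_r:=B(x_0,r)$ and fix $c_*\in(0,1)$ and $R>0$. The measure density and capacity
fatness conditions at $x_0\in\partial\Omega$ are, respectively,
\begin{align}
|B_r\setminus\Omega|&\ge c_*|B_r| &&\text{for } 0<r\le R,\label{eq:dens}\\
C_\phi(B_r\setminus\Omega,B_{2r})&\ge c_*C_\phi(B_r,B_{2r})
&&\text{for } 0<r\le R.\label{eq:fat}
\end{align}

\section{Auxiliary results}

The non-centred maximal operator $M$ is bounded on $L^p(\R^n)$, and
\begin{equation}\label{eq:weak}
|\{Mg>\tau\}|\lesssim\frac1\tau\int_{\{g>\tau/2\}}g\,dx
\qquad\text{for } g\ge0,\ \tau>0;
\end{equation}
see \cite[Chapter~I]{St}. For a ball $B$ of radius $r$, a set $S\subset B$ of
positive measure and $v\in W^{1,1}(B)$, the Poincar\'e inequality reads
\begin{equation}\label{eq:poinc}
\fint_B|v-v_S|\,dx\lesssim\frac{|B|}{|S|}\,r\fint_B|\nabla v|\,dx.
\end{equation}
Suppose that $v$ vanishes on at least half of $B$ and that the centre $x$ of $B$
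is a Lebesgue point of $v$. Summing \eqref{eq:poinc} over the balls $2^{-j}B$
gives
\begin{equation}\label{eq:point}
|v(x)|\le|v(x)-v_B|+|v_B|\lesssim r\,M(\chi_B|\nabla v|)(x).
\end{equation}

The next two lemmas are known, see \cite[Section~4.3]{HHbook} and
\cite[Section~3]{Kar}. We include their short proofs.

\begin{lem}\label{lem:jensen}
Let $0\le g\in L^\phi(B)$ and $J:=\big(\fint_B\phi(x,g)^{1/p}\,dx\big)^p$. Then
$\phi_B^-(g_B)\lesssim J$. If $\int_B\phi(x,g)\,dx\le1$, then also
$\phi_B^+(g_B)\lesssim J+1$.
\end{lem}

\begin{proof}
We may assume $g_B>0$. Averaging \eqref{eq:ratio} with $s=g(x)$ and $t=g_B/2$
gives $\phi_B^-(g_B/2)\le LJ$. In the second case $J\le1/|B|$, so by (aInc) we
have $\phi_B^-(cg_B)<1/|B|$ for a small $c$. Now apply (A1) if $cg_B\ge1$, and
(A0) otherwise.
\end{proof}

If $\int_{\R^n}\phi(x,g)\,dx\le1$, it follows that
$\phi(x,Mg)\lesssim1+\big(M(\phi(\cdot,g)^{1/p})\big)^p$. Hence, for such $g$ and
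every measurable set $A$,
\begin{equation}\label{eq:max}
\int_A\phi(x,Mg)\,dx\lesssim|A|+\int_{\R^n}\phi(x,g)\,dx.
\end{equation}

\begin{lem}\label{lem:zero}
Let $v\in W^{1,\phi}(\Omega)$. If $|v|\le|z|$ for some
$z\in W_0^{1,\phi}(\Omega)$, or if $v(x)\to0$ as $x\to\partial\Omega$, then
$v\in W^{1,\phi}_0(\Omega)$.
\end{lem}

\begin{proof}
If $v$ has compact support, then its mollifications and their gradients converge
a.e.\ and are dominated by $CM(|v|+|\nabla v|)$. This function is in
$L^\phi(\Omega)$ by \eqref{eq:max}, applied to a small multiple of
$|v|+|\nabla v|$. Hence $v\in W_0^{1,\phi}(\Omega)$.

In the first case of the lemma let $e_j:=|z-z_j|$, where
$z_j\in C_0^\infty(\Omega)$ tend to $z$ in norm and a.e. In the second let
$e_j:=1/j$. Then $v_j:=(\sgn v)(|v|-e_j)_+$ has compact support,
$|v-v_j|\le e_j$ and
$|\nabla(v-v_j)|\le|\nabla e_j|+|\nabla v|\chi_{\{0<|v|\le e_j\}}$. Thus
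$v_j\to v$ in $W^{1,\phi}(\Omega)$.
\end{proof}

\section{Properties of subminimizers}\label{sec:sub}

In this section and the next, $\phi$ is also convex and satisfies (A1-$n$). The
balls $B_0$ and $B_r$, $r>0$, are all centred at $x_0$.

\begin{defn}
A non-negative $w\in W^{1,\phi}(B_0)$ is a \emph{subminimizer} in the ball $B_0$
if
\[
\int_{\{\xi>0\}}\phi(x,|\nabla w|)\,dx\le
\int_{\{\xi>0\}}\phi(x,|\nabla(w-\xi)|)\,dx
\]
for all compactly supported $\xi\in W^{1,\phi}(B_0)$ with $0\le\xi\le w$.
\end{defn}

For the rest of this section $w$ is a subminimizer in $B_0$.

\begin{lem}[Caccioppoli inequality]\label{lem:cacc}
Let $a,k\ge0$, $h(t):=at+(t-k)_+$ and $h':=a+\chi_{(k,\infty)}$. If
$\eta\in C_0^\infty(B_0)$ and $0\le\eta\le1$, then
\[
\int_{\{h(w)>0\}}\eta^qh'(w)\,\phi(x,|\nabla w|)\,dx\lesssim
\int_{\{h(w)>0\}}h'(w)\,\phi\Big(x,\frac{h(w)}{h'(w)}|\nabla\eta|\Big)\,dx.
\]
\end{lem}

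\begin{proof}
The claim is unchanged if $h$ is divided by $1+a$, after which $h'\le1$. Take
$\xi:=\eta^qh(w)$ and put $s:=\eta^qh'(w)$. On $\{\xi>0\}$ we have $0<s\le1$, and
convexity gives
\[
\phi(x,|\nabla(w-\xi)|)\le(1-s)\,\phi(x,|\nabla w|)
+s\,\phi\Big(x,\frac q\eta\,\frac{h(w)}{h'(w)}|\nabla\eta|\Big).
\]
Insert this in the definition, subtract the first term, and take out the factor
$q/\eta$ by (aDec).
\end{proof}

For $a=0$ and $B_{r+s}\subset B_0$ we obtain the usual inequality
\begin{equation}\label{eq:cacc}
\int_{B_r\cap\{w>k\}}\phi(x,|\nabla w|)\,dx\lesssim
\int_{B_{r+s}}\phi\Big(x,\frac{(w-k)_+}s\Big)\,dx.
\end{equation}

\begin{lem}\label{lem:sup}
There is $\theta=\theta(n,\phi)>0$ with the following property. Let
$B_r\subset B_0$, $\int_{B_r}\phi(x,|\nabla w|)\,dx\le1$, $k\ge0$ and
$\Lambda\ge1$. If
\[
\int_{B_r\cap\{w>k\}}\Big(1+\frac{\phi(x,|\nabla w|)}{\phi^-_{B_r}(\Lambda)}\Big)
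\,dx\le\theta r^n,
\]
then $w\le k+\Lambda r/2$ a.e.\ in $B_{r/2}$.
\end{lem}

\begin{proof}
Let $m:=\phi^-_{B_r}(\Lambda)\gtrsim1$. For $0\le t\le r/2$ put
\[
A_t:=B_{r-t}\cap\{w>k+\Lambda t\},\qquad
E(t):=\int_{A_t}\Big(1+\frac{\phi(x,|\nabla w|)}m\Big)\,dx.
\]
Fix $t$ with $E(t)>0$, and let $\sigma$ be the radius of a ball of measure
$2E(t)$. Let $s:=K\sigma$ with $K\ge1$, and suppose that $t+2s\le r/2$. Write
$z:=(w-k-\Lambda t)_+$ and $g:=|\nabla w|\chi_{A_t}$.

If $x\in B_{r-t-s}$, then $z$ vanishes on at least half of $B(x,\sigma)$, because
$|A_t|\le E(t)$. By \eqref{eq:point}, $z/s\lesssim K^{-1}\chi_{A_t}Mg$ a.e.\ in
$B_{r-t-s}$. On $A_{t+2s}$ we have $z/s\ge\Lambda$ and so $m\le\phi(x,z/s)$. Thus
\eqref{eq:cacc}, (aInc) and \eqref{eq:max} give
\[
mE(t+2s)\lesssim\int_{B_{r-t-s}}\phi\Big(x,\frac zs\Big)\,dx
\lesssim\frac1K\int_{A_t}\phi(x,Mg)\,dx\lesssim\frac mKE(t).
\]
Fix $K=K(n,\phi)$ so that $E(t+2s)\le E(t)/2$, and repeat this step starting from
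$t=0$. The total length of the steps is at most
$CK\sum_{j\ge0}(2^{-j}\theta)^{1/n}r$, which is less than $r/2$ for small
$\theta$. As $E$ is decreasing, $E(r/2)=0$.
\end{proof}

\begin{prop}\label{prop:flat}
The number $\ell:=\esslimsup_{x\to x_0}w(x)$ is finite. If $\ell>0$, then, as
$r\to0$,
\[
\fint_{B_r}|w-\ell|\,dx\to0\qquad\text{and}\qquad
\frac1{\phi(x_0,1/r)}\fint_{B_r}\phi(x,|\nabla w|)\,dx\to0.
\]
\end{prop}

\begin{proof}
Finiteness follows from Lemma~\ref{lem:sup} with $r$ small, $\Lambda=1$ and $k$
large. Suppose that $\ell>0$. For $0<\delta<\min\{\ell,1\}$ put
\[
\mu_r(\delta):=|B_r\cap\{w\le\ell-\delta\}|\,/\,|B_r|.
\]
Below $r$ is small depending on $\delta$, so that $w\le\ell+\delta$ a.e.\ in
$B_{2r}$ and \eqref{eq:freeze} applies. The constants do not depend on $\delta$
or $r$.

By \eqref{eq:cacc} and \eqref{eq:freeze},
\begin{equation}\label{eq:top}
\int_{B_r\cap\{w>\ell-\delta\}}
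\Big(1+\frac{\phi(x,|\nabla w|)}{\phi^-_{B_r}(\delta/r)}\Big)\,dx
\lesssim|B_{2r}\cap\{w>\ell-\delta\}|.
\end{equation}
The left-hand side exceeds $\theta r^n$. Otherwise Lemma~\ref{lem:sup} with
$\Lambda=\delta/r$ would give $w\le\ell-\delta/2$ a.e.\ in $B_{r/2}$, contrary to
the definition of $\ell$. Hence $1-\mu_r(\delta)\ge c$ for all small $r$. Also,
by \eqref{eq:top} and \eqref{eq:ratio},
\[
\fint_{B_r}|\nabla w|^p\chi_{\{w>\ell-\delta\}}\,dx\lesssim(\delta/r)^p.
\]

Since $1-\mu_r(\delta/2)\ge c$, the function
$z:=\min\{(\ell-\delta/2-w)_+,\delta/2\}$ vanishes on a fixed portion of $B_r$.
It equals $\delta/2$ where $w\le\ell-\delta$. With $p':=p/(p-1)$, inequality
\eqref{eq:poinc} and H\"older's inequality yield
\[
\mu_r(\delta)\lesssim\frac r\delta\fint_{B_r}|\nabla z|\,dx
\lesssim\big(\mu_r(\delta/2)-\mu_r(\delta)\big)^{1/p'},
\]
that is, $\mu_r(\delta)+c\mu_r(\delta)^{p'}\le\mu_r(\delta/2)$. So the number
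$\mu:=\sup_\delta\limsup_{r\to0}\mu_r(\delta)\le1$ satisfies
$\mu+c\mu^{p'}\le\mu$, and $\mu=0$. The first limit follows, because
$\fint_{B_r}|w-\ell|\,dx\le\delta+\ell\mu_r(\delta)$.

For the second, use Lemma~\ref{lem:cacc} with $a=\delta$, $k=\ell-\delta$ and a
cut-off function between $B_r$ and $B_{2r}$. In $B_{2r}$ we have
$h(w)\le(\ell+3)\delta$. The weight $h'(w)$ equals $\delta$ where
$w\le\ell-\delta$ and $1+\delta$ elsewhere. Hence, by \eqref{eq:freeze} and
(aInc),
\begin{align*}
\fint_{B_r}\phi(x,|\nabla w|)\,dx
&\lesssim(\ell+3)^q\big(\mu_{2r}(\delta)\,\phi(x_0,1/r)
+\delta^{-1}\phi(x_0,\delta/r)\big)\\
&\lesssim(\ell+3)^q\big(\mu_{2r}(\delta)+\delta^{p-1}\big)\,\phi(x_0,1/r).
\end{align*}
Divide by $\phi(x_0,1/r)$, let $r\to0$ and then $\delta\to0$.
\end{proof}

\section{Continuity in the interior and up to the boundary}

At a fat boundary point, Proposition~\ref{prop:flat} rules out $\ell>0$ for a
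function with zero boundary values.

\begin{lem}\label{lem:fat}
Let \eqref{eq:fat} hold at $x_0\in\partial\Omega$. If a subminimizer $w$ in $B_0$
is the restriction of a function in $W_0^{1,\phi}(\Omega)$, then
$\esslimsup_{x\to x_0}w(x)=0$.
\end{lem}

\begin{proof}
Suppose that the upper limit is $\ell>0$. Let $r$ be small, so that
$|w-\ell|\le\ell$ a.e.\ in $B_{2r}\subset B_0$. Choose
$w_j\in C_0^\infty(\Omega)$ tending to $w$ in $W^{1,\phi}(B_0)$, and a cut-off
function $\eta\in C_0^\infty(B_{2r})$ with $\eta=1$ in $B_r$ and
$|\nabla\eta|\le2/r$. Then $\eta(1-w_j/\ell)$ equals $1$ in the open set
$B_r\setminus\spt w_j\supset B_r\setminus\Omega$. Letting $j\to\infty$ and using
(aInc), \eqref{eq:freeze} and Proposition~\ref{prop:flat}, we get
\begin{align*}
C_\phi(B_r\setminus\Omega,B_{2r})
&\lesssim\int_{B_{2r}}\phi\Big(x,\frac{|\nabla w|}\ell\Big)\,dx
+\phi(x_0,1/r)\int_{B_{2r}}\frac{|w-\ell|}\ell\,dx\\
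&=o\big(r^n\phi(x_0,1/r)\big).
\end{align*}
On the other hand, if $v\in W_0^{1,\phi}(B_{2r})$ and $v\ge1$ in $B_r$, then
$\fint_{B_{2r}}|\nabla v|\,dx\gtrsim1/r$ by \eqref{eq:poinc} in $B_{3r}$. So
$C_\phi(B_r,B_{2r})\gtrsim r^n\phi(x_0,1/r)$ by Lemma~\ref{lem:jensen} and
\eqref{eq:freeze}. This contradicts \eqref{eq:fat}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
Let $B_0$ be a ball and $k\in\R$. Let $w$ be either $(k-u)_+$, or $(u-k)_+$ with
$k\ge\psi$ in $B_0\cap\Omega$, and set $w=0$ outside $\Omega$. Assume that
\[
\overline{2B_0}\subset\Omega\qquad\text{or}\qquad
w\le|u-f|\ \text{ in } 2B_0\cap\Omega.
\]
Multiplying by a cut-off function and using Lemma~\ref{lem:zero}, we see that $w$
agrees in $B_0$ with a function in $W_0^{1,\phi}(\Omega)$. Moreover, $w$ is a
subminimizer in $B_0$. Indeed, every test function $\xi$ lies in
$W_0^{1,\phi}(\Omega)$ by the same lemma. So $u+\xi$, respectively $u-\xi$,
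belongs to $\K$, and comparing its energy with that of $u$ gives the required
inequality.

Let first $x_0\in\Omega$, and put $a:=\essliminf_{x\to x_0}u(x)$ and
$b:=\esslimsup_{x\to x_0}u(x)$. Both are finite by Proposition~\ref{prop:flat},
and $a\ge\psi(x_0)$. If $a<k<b$, then $(u-k)_+$ and $(k-u)_+$ are subminimizers
near $x_0$, and by the proposition both converge in mean to positive constants.
This is impossible, as their product is zero. So $u$ has an essential limit at
every point of $\Omega$, and these limits define a continuous representative.

Now let \eqref{eq:fat} hold at $x_0\in\partial\Omega$. In a small ball $B_0$,
Lemma~\ref{lem:fat} applies to $(k-u)_+$ if $k<f(x_0)$, and to $(u-k)_+$ if $k$
exceeds both $f(x_0)$ and $\limsup_{x\to x_0}\psi(x)$. Hence
\[
f(x_0)\le\liminf_{x\to x_0}u(x)\le\limsup_{x\to x_0}u(x)
\le\max\Big\{f(x_0),\limsup_{x\to x_0}\psi(x)\Big\}.
\]
The last inequality is an equality since $u\ge\psi$. If the first were strict,
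$u-f$ would be bounded below by a positive number near $x_0$. By
Lemma~\ref{lem:zero}, $\chi_\Omega$ would then agree near $x_0$ with a function
in $W_0^{1,\phi}(\Omega)$. Having zero gradient, it would be a subminimizer with
upper limit $1$, contrary to Lemma~\ref{lem:fat}. Finally, if $\psi$ has a limit
at $x_0$, then this limit is at most $\liminf_{x\to x_0}u(x)=f(x_0)$.
\end{proof}

\begin{rem}\label{rem:spikes}
The inequality $\limsup_{x\to x_0}\psi(x)\le f(x_0)$ does not follow from
$\K\ne\emptyset$. Let $\Omega$ be the unit ball of $\R^3$, $|x_0|=1$,
$\phi(x,t)=t^2$ and $f=0$. Condition \eqref{eq:fat} holds by scaling, as
$B_r\setminus\Omega$ contains a half-ball. Put $x_j:=(1-2^{-j})x_0$,
$r_j:=2^{-j-2}$ and
\[
\psi(x):=\sum_{j\ge1}\big(1-|x-x_j|/r_j\big)_+.
\]
The terms have disjoint compact supports in $\Omega$ and energies $4\pi r_j/3$.
So $\psi\in C(\Omega)\cap W_0^{1,2}(\Omega)$ and $\psi\in\K$. But the minimizer
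satisfies $u(x_j)\ge1$ for all $j$.
\end{rem}

\section{Higher integrability of the gradient}\label{sec:int}

We now work under the assumptions of Theorem~\ref{thm:int}; convexity and
(A1-$n$) are not needed. Let $u_0:=\max\{f,\psi\}$. Since $0\le u_0-f\le|u-f|$,
Lemma~\ref{lem:zero} shows that $u_0\in\K$. Put
\[
w:=u-u_0\in W^{1,\phi}_0(\Omega),\quad F:=\phi(\cdot,|\nabla w|),\quad
H:=\phi(\cdot,|\nabla f|)+\phi(\cdot,|\nabla\psi|),
\]
all extended by zero. Choose $0<\rho\le\min\{1,R\}$ such that
$\int_BF\,dx\le1$ for all balls $B$ of radius $\rho$, and set
\begin{equation}\label{eq:N}
N:=1+|\Omega|\rho^{-n}.
\end{equation}
The open set $U_\lambda:=\{M(F^{1/p})>\lambda^{1/p}\}$ contains almost all of
$\{F>\lambda\}$, and by \eqref{eq:weak}
\begin{equation}\label{eq:bad}
\lambda|U_\lambda|\lesssim\lambda^{1-1/p}\int_{\{F>2^{-p}\lambda\}}F^{1/p}\,dx
\lesssim\int_\Omega F\,dx.
\end{equation}
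So for a suitable $C$ we have $|U_\lambda|\le|B(0,\rho)|$ whenever
\[
\lambda\ge\lambda_0:=1+C\rho^{-n}\int_\Omega F\,dx.
\]

\begin{lem}[Lipschitz truncation]\label{lem:trunc}
For every $\lambda\ge\lambda_0$ there is $v\in W_0^{1,\phi}(\Omega)$ such that
$v=w$ a.e.\ outside $U_\lambda$ and $\phi(x,|\nabla v|)\lesssim\lambda$ a.e.
\end{lem}

\begin{proof}
Take a Whitney covering of $U_\lambda$ by balls $B^j$ of radii $r_j$
(cf.\ \cite[Chapter~VI]{St}): the balls $2B^j$ lie in $U_\lambda$ and have bounded
overlap, $5B^j\not\subset U_\lambda$, and intersecting balls have comparable
radii. Note that $2r_j\le\rho$. Let $\eta_j\in C_0^\infty(B^j)$ be a locally
finite partition of unity in $U_\lambda$ with $|\nabla\eta_j|\lesssim1/r_j$. Put
$a_j:=\fint_{2B^j}|\nabla w|\,dx$. As $5B^j\not\subset U_\lambda$,
Lemma~\ref{lem:jensen} gives
\begin{equation}\label{eq:aj}
\phi^+_{2B^j}(a_j)\lesssim1+\Big(\fint_{5B^j}F^{1/p}\,dx\Big)^p\lesssim\lambda.
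\end{equation}

Let $c_j:=w_{B^j}$ if $B^j\subset\Omega$, and $c_j:=0$ otherwise. In the latter
case $B^j$ either misses $\Omega$ or contains a boundary point, so
$|2B^j\setminus\Omega|\ge c_*|B^j|$. Thus in both cases \eqref{eq:poinc} gives
\[
\fint_{2B^j}|w-c_j|\,dx\lesssim r_ja_j.
\]
It follows that the series in
\[
v:=w-\sum_j\eta_j(w-c_j)
\]
converges absolutely in $W^{1,1}(\R^n)$. Averaging over $2B^i\cap2B^j$, we also
get $|c_i-c_j|\lesssim r_j(a_i+a_j)$ whenever $B^i$ meets $B^j$.

Outside $U_\lambda$ we have $v=w$ and $\phi(x,|\nabla v|)=F\le\lambda$ a.e. In
$U_\lambda$ we have $v=\sum_ic_i\eta_i$, so for $x\in B^j$
\[
|\nabla v(x)|=\Big|\sum_i(c_i-c_j)\nabla\eta_i(x)\Big|
\lesssim\max_{i:\,x\in B^i}a_i.
\]
By \eqref{eq:aj}, $\phi(x,|\nabla v|)\lesssim\lambda$ a.e. In particular $v$ has
a Lipschitz representative. It vanishes a.e.\ outside $\Omega$ by the choice of
the $c_j$, and hence on $\partial\Omega$ by \eqref{eq:dens}. So
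$v\in W_0^{1,\phi}(\Omega)$ by Lemma~\ref{lem:zero}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:int}]
Let $\lambda\ge\lambda_0$, take $v$ from Lemma~\ref{lem:trunc}, and put
$\tilde u:=\max\{u_0+v,\psi\}$. Then $|\tilde u-u_0|\le|v|$, so $\tilde u\in\K$
by Lemma~\ref{lem:zero}. Moreover $\tilde u=u$ a.e.\ outside $U_\lambda$, and
$\phi(x,|\nabla\tilde u|)\lesssim\lambda+H$. Minimality of $u$ therefore gives
\[
\int_{U_\lambda\cap\Omega}\phi(x,|\nabla u|)\,dx
\lesssim\int_{U_\lambda}(\lambda+H)\,dx
\le2\lambda|U_\lambda|+\int_{\{H>\lambda\}}H\,dx.
\]
Since $F\lesssim\phi(x,|\nabla u|)+H$, this and \eqref{eq:bad} yield
\[
\int_{\{F>\lambda\}}F\,dx\lesssim
\lambda^{1-1/p}\int_{\{F>2^{-p}\lambda\}}F^{1/p}\,dx+\int_{\{H>\lambda\}}H\,dx.
\]

Let $0<\varepsilon\le\min\{\delta,1\}$, $T>\lambda_0$ and $F_T:=\min\{F,T\}$.
Multiply by $\varepsilon\lambda^{\varepsilon-1}$ and integrate over
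$\lambda_0<\lambda<T$. By Fubini's theorem,
\[
\int_\Omega FF_T^\varepsilon\,dx\le\lambda_0^\varepsilon\int_\Omega F\,dx
+C\varepsilon\int_\Omega F^{1/p}F_T^{1-1/p+\varepsilon}\,dx
+C\int_\Omega H^{1+\varepsilon}\,dx,
\]
where $C\ge1$ does not depend on $\varepsilon$ or $T$. The middle integral on the
right is at most the integral on the left, which is finite. For
$\varepsilon\le\varepsilon_0:=1/(2C)$ we absorb it and let $T\to\infty$, to get
\[
\int_\Omega F^{1+\varepsilon}\,dx\lesssim
1+\rho^{-n\varepsilon}\Big(\int_\Omega F\,dx\Big)^{1+\varepsilon}
+\int_\Omega H^{1+\varepsilon}\,dx.
\]
Comparing $u$ with $u_0$ shows that $\int_\Omega F\,dx\lesssim\int_\Omega H\,dx$.
As $\phi(x,|\nabla u|)\lesssim F+H$, H\"older's inequality now gives
\[
\int_\Omega\phi(x,|\nabla u|)^{1+\varepsilon}\,dx\lesssim
1+N^\varepsilon\int_\Omega H^{1+\varepsilon}\,dx.
\]
This proves the second assertion of the theorem. The first follows by taking
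$\varepsilon$ so small that also $N^\varepsilon\le2$.
\end{proof}

\begin{rem}
In \eqref{eq:main}, $\varepsilon$ and $C$ cannot both depend only on $n$, $\phi$,
$c_*$ and $\delta$, so the factor $N^\varepsilon$ cannot be omitted. Let
$\Omega=\{a<|x|<1\}\subset\R^2$, $\phi(x,t)=t^2$, $\psi=0$ and
$f=(|x|-a)/(1-a)$. Then \eqref{eq:dens} holds with $c_*=1/4$ and $R=a$, and
$u=1-\log|x|/\log a$. For fixed $\varepsilon$ and $C$, the right-hand side of
\eqref{eq:main} stays bounded as $a\to0$, whereas the left-hand side equals
$\pi\varepsilon^{-1}(a^{-2\varepsilon}-1)\,|\log a|^{-2-2\varepsilon}\to\infty$.
\end{rem}

\end{document}
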